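# The sharp rate of $L^1$-smoothing for ground state transformed non-local semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baraniewicz and Kaleta proved Talagrand-type tail bounds for the intrinsic semigroups of non-local Schrödinger operators with slowly growing potentials. The exponents in their upper and lower bounds differ by a factor of at least 16. We find the optimal exponent and the exact order of the tail, and we characterise the Orlicz spaces that contain the range. For the fractional Laplacian we also find the leading constant. The proofs rest on a heat kernel estimate that loses nothing in the exponent and needs no radial structure.

## 1. Introduction and results

### 1.1 Setting

Let $X$ be a symmetric Lévy process in $\mathbb R^d$ started at $0$, with generator $L$ and Lévy measure $\nu$. Let $H=-L+V$, where $V$ is locally bounded and tends to infinity. Under the assumptions below, $H$ has a simple lowest eigenvalue $\lambda_0$, whose $L^2$-normalised eigenfunction $\varphi$ is bounded, continuous and strictly positive (see [DC, BK]). Put
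$$\mu(dx)=\varphi^2(x)\,dx,\qquad Q_th=e^{\lambda_0t}\varphi^{-1}e^{-tH}(\varphi h).$$
Norms $\|\cdot\|_p$ refer to $\mu$. We study
$$\mathcal T_t(u)=\sup_{\|h\|_1=1}u\,\mu(|Q_th|>u),\qquad \mathcal U_t(u)=\sup_{\|h\|_1=1}\int_{\{|Q_th|>u\}}|Q_th|\,d\mu .$$
Clearly $\mathcal T_t\le\mathcal U_t\le1$.

Throughout, $t>0$ is fixed, and constants $c,C$ may depend on $t$, $L$ and $V$. We write $\asymp$ for two-sided bounds with such constants, and $\sim$ when a ratio tends to $1$. Balls are open.

We write **(A)** for Assumption (A) of [BK]. We use only the following parts and consequences of it, all recorded in [BK, §2].

- The density of $\nu$ satisfies $\nu(x)\asymp f(|x|)$, with $f$ continuous and strictly decreasing.
- With $f_1=f\wedge1$ and $\rho(x)=f_1(|x|)$, one has $f_1(r)\le Cf_1(r+1)$ and $\rho*\rho\le C\rho$.
- $X_s$ has a bounded density for every $s>0$.
- For large $|x|$, $C_2^{-1}g(|x|)\le V(x)\le C_2g(|x|)$. Here $g>0$ is continuous and strictly increasing on $[0,\infty)$, and $g(r+1)\le C_6g(r)$ for large $r$.

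The slow growth condition of [BK] is

**(S)** $g(r)/|\log f(r)|$ is eventually decreasing and tends to $0$.

### 1.2 Previous results

The problem of bounding $\mathcal T_t$ goes back to Talagrand [T]. For the Ornstein–Uhlenbeck semigroup it was solved through the works [BBBOW, EL, Le]. See [Ch, LGF] for recent work on the discrete cube.

For non-local Schrödinger operators, the best bounds I know of are those of Baraniewicz and Kaleta [BK, Theorems 1.1 and 1.2]. Under (A) and (S), for large $u$,
$$\frac{c\,e^{-\widetilde Ktg(\beta_t(u))}}{g^2(\beta_t(u))}\le\mathcal T_t(u)\le\frac{C\,e^{-Ktg(\alpha_t(u))}}{g^2(\alpha_t(u))},\qquad \widetilde K=\frac1K=4C_2C_6^2. \tag{1}$$
Here $f^2(\alpha_t(u))=c_t/u$, and $\beta_t(u)$ is a similar radius. They also give an integral test for $Q_t(L^1)\subset L^\Phi$ and a different test for its failure. The two tests do not match.

Their proof uses the heat kernel bounds of Kaleta and Schilling [KS], which already contain the gap between $K$ and $\widetilde K$. For the fractional Laplacian, Chen, Kaleta and Wang [CKW] obtained heat kernel bounds for all times, which are qualitatively sharp in time. Hypercontractivity for sufficiently large times was characterised in [CW, KKL].

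### 1.3 New results

Assume (A) and (S). For $s>0$ put
$$F_s(r)=\frac{g^2(r)e^{-sg(r)}}{f_1^2(r)},\qquad r_s=F_s^{-1},\qquad \psi_s(u)=e^{sg(r_s(u))}.$$
We show in §5 that $F_s$ is eventually strictly increasing and unbounded, so $r_s(u)$ is defined for large $u$.

**Theorem 1 (sharp rate).** Assume (A) and (S). Let $b>0$, let $\Phi$ be a Young function, and let $u$ be large.

(a) If $V(x)\ge bg(|x|)-C$, then $\mathcal U_t(u)\le C/\psi_{bt}(u)$. Moreover, $Q_t:L^1(\mu)\to L^\Phi(\mu)$ is bounded whenever $\Phi(u)=O(u\psi_{bt}(u))$.

(b) If $V(x)\le bg(|x|)+C$, then $\mathcal T_t(u)\ge c/\psi_{bt}(u)$. Moreover, $Q_t(L^1(\mu))\subset L^\Phi(\mu)$ implies $\Phi(u)=O(u\psi_{bt}(u))$.

In particular, if $V(x)=g(|x|)+O(1)$, then
$$\mathcal T_t(u)\asymp\mathcal U_t(u)\asymp\frac1{\psi_t(u)},\qquad Q_t(L^1(\mu))\subset L^\Phi(\mu)\iff\Phi(u)=O(u\psi_t(u)).$$

Part (a) always applies with $b=1/C_2$, and part (b) with $b=C_2$. Both bounds are optimal for the class (A), since they are attained by $V=g/C_2$ and $V=C_2g$ respectively.

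Since $F_s(\alpha_t(u))=o(u)$, we have $r_s(u)\ge\alpha_t(u)$ for large $u$. Hence
$$\psi_{t/C_2}(u)\ge e^{4Ktg(\alpha_t(u))}.$$
So, under exactly the hypotheses of [BK], our upper bound is eventually smaller than the cube of the upper bound in (1).

**Theorem 2 (leading constant).** Assume (A), (S) and $V(x)=g(|x|)+o(1)$. Suppose that $\nu(x)\sim c_\nu e^{-\kappa|x|}|x|^{-\gamma}$ as $|x|\to\infty$, where either $\kappa=0$ and $\gamma>d$, or $\kappa>0$ and $\gamma>(d+1)/2$. Put $\omega=\sup_{|\xi|=1}\log\mathbb Ee^{\kappa\xi\cdot X_1}$. Then $\omega<\infty$ and
$$\mathcal U_t(u)\sim\frac{e^{t(\lambda_0+\omega)}}{\psi_t(u)}\qquad(u\to\infty).$$
If $\kappa=0$, then also $\mathcal T_t(u)\sim e^{t\lambda_0}/\psi_t(u)$.

For example, for $H=(-\Delta)^a+\log^\theta(1+|x|)$ with $0<\theta<1/2$,
$$\sup_{\|h\|_1=1}\mu(|Q_th|>u)\sim\frac1u\exp\Big(t\lambda_0-t\Big(\frac{\log u}{2d+4a}\Big)^{\theta}\Big). \tag{2}$$
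For $\kappa>0$ we determine $\mathcal T_t$ only up to constant factors.

The next two theorems need neither radial profiles nor (S). Adding a constant to $V$ does not change $Q_t$, so we normalise $V\ge1$. We assume:

- **(H1)** There is an even integrable function $\rho:\mathbb R^d\to(0,1]$ with $\rho*\rho\le C\rho$ and with $\rho(x)\le C\rho(y)$ for $|x-y|\le1$. On $\{|x|\ge1\}$, $\nu$ has a density comparable to $\rho$.
- **(H2)** $X_s$ has a bounded density $p_s$ for every $s>0$.
- **(H3)** $V\ge1$ is Borel, $V\to\infty$, and $V(x)\le CV(y)$ for $|x-y|\le1$.

All three follow from (A). For matching lower bounds we add

**(O)** $\sup_{|x-y|\le1}|V(x)-V(y)|<\infty$.

Define, with $\sup\emptyset=0$,
$$U(z)=\inf_{B(z,1)}V,\qquad D(z)=\frac{e^{-tU(z)}}{\varphi^2(z)},\qquad \Theta(u)=\sup\{e^{-tU(z)}:D(z)>u\}.$$
The function $U$ is upper semicontinuous, and $U\asymp V$. Under (O), $U=V+O(1)$.

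**Theorem 3 (general potentials).** Assume (H1)–(H3).

(a) $\mathcal U_t(u)\le C\Theta(u/C)$ for all $u>0$. Under (O), $\mathcal U_t(u)\ge c\Theta(Cu)$. If in addition $V(sx)\le V(x)+C$ for all $x$ and $0\le s\le1$, then $\mathcal T_t(u)\ge c\Theta(Cu)$ for $u\ge1$.

(b) For every rearrangement-invariant Banach function space $\mathcal X$ over $\mu$,
$$\|Q_t\|_{L^1\to\mathcal X}\le C\sup_zD(z)\|\mathbf 1_{B(z,1)}\|_{\mathcal X}.$$

(c) For $1\le p<q\le\infty$,
$$\|Q_t\|_{L^p\to L^q}\le C\sup_ze^{-tU(z)}\varphi(z)^{2/q-2/p}.$$

Under (O), the inequalities in (b) and (c) can be reversed, with another constant.

Let $k_t(x,y)$ be the kernel of $e^{-tH}$. Inequalities between kernels are meant almost everywhere.

**Theorem 4 (heat kernel).** Assume (H1)–(H3). Then
$$k_t(x,y)\le C\int_{\{U(z)\le 1+\min(U(x),U(y))\}}\frac{\rho(x-z)\rho(z-y)\,e^{-tU(z)}\,dz}{(1+|U(x)-U(z)|)(1+|U(y)-U(z)|)}. \tag{3}$$
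Under (O),
$$k_t(x,y)\asymp\int_{\mathbb R^d}\frac{\rho(x-z)\rho(z-y)\,e^{-tV(z)}\,dz}{(1+|V(x)-V(z)|)(1+|V(y)-V(z)|)}. \tag{4}$$

Unlike [KS, CKW], we do not claim uniformity in $t$. The point of (4) is that the same function appears in the upper and the lower bound.

## 2. Preliminary estimates

In §§2–4 we assume (H1)–(H3). Iterating the local comparability of $\rho$ gives an $\eta>0$ such that
$$\rho(x+v)\le Ce^{\eta|v|}\rho(x),\qquad \rho(v)\ge ce^{-\eta|v|}.$$
Also $\rho(x-z)\rho(z)\le C\int_{B(z,1)}\rho(x-v)\rho(v)\,dv\le C\rho(x)$. Therefore
$$\pi(x,z):=\frac{\rho(x-z)\rho(z)}{\rho(x)}\quad\text{satisfies}\quad \pi\le C,\qquad\int\pi(x,z)\,dz\le C. \tag{5}$$

We use the classical decomposition $X=Y+Z$ into independent symmetric Lévy processes. Here $Y$ has jumps of length less than $1$, and $Z$ is compound Poisson with Lévy density $\nu_1=\nu\mathbf 1_{\{|x|\ge1\}}$, of total mass $|\nu_1|$.

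**Lemma 5.** For $0<s\le t$ and $x\in\mathbb R^d$,
$$\mathbb E[\rho(x+X_s);|X_s|\ge1]\le Cs\rho(x),\qquad\mathbb E\rho(x+X_s)\le C\rho(x).$$
Moreover $p_s\le C_s\rho$.

*Proof.* Since $\nu_1^{*n}\le C^n\rho$, the law of $Z_s$ is at most $\delta_0+Cs\rho(v)\,dv$.

The process $Y$ has all exponential moments [Sa, Theorem 25.17]. By symmetry, $\mathbb E\cosh(\zeta\cdot Y_s)=e^{s\chi(\zeta)}$ with $\chi(\zeta)<\infty$. We have
$$e^{\eta|v|}\mathbf 1_{\{|v|\ge1\}}\le C\sum_{j=1}^d\big(\cosh(\eta\sqrt d\,v_j)-1\big),$$
so $\mathbb E[e^{\eta|Y_s|};|Y_s|\ge1]\le Cs$. Thus
$$\mathbb E[\rho(x+X_s);|X_s|\ge1]\le\mathbb E[\rho(x+Y_s);|Y_s|\ge1]+Cs\,\mathbb E(\rho*\rho)(x+Y_s)\le Cs\rho(x).$$
The second bound follows by local comparability.

The law of $Y_s$ is at most $e^{s|\nu_1|}$ times that of $X_s$, so $Y_s$ has a bounded density $p^Y_s$. Splitting the convolution $p^Y_s=p^Y_{s/2}*p^Y_{s/2}$ gives
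$$p_s^Y(x)\le2\big(\sup p^Y_{s/2}\big)\,\mathbb P(|Y_{s/2}|\ge|x|/2)\le C_se^{-\eta|x|}\le C_s\rho(x).$$
Convolving with the law of $Z_s$ gives $p_s\le C_s\rho$. ∎

For a locally bounded Borel function $W\ge0$, let
$$T_s^Wh(x)=\mathbb E\big[e^{-\int_0^sW(x+X_r)dr}h(x+X_s)\big].$$
These operators are symmetric with respect to Lebesgue measure, and $e^{-sH}=T^V_s$ by the Feynman–Kac formula. Write $\rho_z=\rho(\cdot-z)$.

**Lemma 6.** Let $w(x)=\inf_{B(x,1)}W$. With $C$ independent of $W$,
$$\int_0^tT_s^W\rho_z(x)\,ds\le\frac{C\rho(x-z)}{1+w(x)}, \tag{6}$$
$$T_s^Wh(x)\le\frac{C(\rho*h)(x)}{1+w(x)}\qquad(h\ge0,\ t/2\le s\le t). \tag{7}$$
By symmetry, for $t/2\le s\le t$ the kernel of $T^W_s$ is also at most $C\rho(x-y)/(1+w(y))$.

*Proof.* Write $w=w(x)$. Differentiating $r\mapsto\exp(-wr-w\int_r^s\mathbf 1_{\{|X_v|<1\}}dv)$ gives the pathwise bound
$$e^{-\int_0^sW(x+X_r)dr}\le e^{-w\int_0^s\mathbf 1_{\{|X_r|<1\}}dr}\le e^{-ws}+w\int_0^se^{-wr}\mathbf 1_{\{|X_r|\ge1\}}\,dr .$$
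By independence of increments and Lemma 5,
$$\mathbb E[\rho_z(x+X_s);|X_r|\ge1]\le Cr\rho_z(x)\qquad(r\le s\le t).$$
Since $w\int_0^tre^{-wr}dr\le\min(t,1/w)$, we obtain
$$T_s^W\rho_z(x)\le C\Big(e^{-ws}+\frac1{1+w}\Big)\rho_z(x).$$
Integration in $s$ gives (6). For (7), use $T^W_{t/4}h\le C\int\rho_z\,h(z)\,dz$ and apply the last display at time $s-t/4\ge t/4$. ∎

**Lemma 7.** For each $s>0$ there are $c,R>0$ such that, with $\overline V(x)=\sup_{B(x,R)}V$,
$$k_s(x,z)\ge\frac{c\,\rho(x-z)\,e^{-s\overline V(z)}}{1+|\overline V(x)-\overline V(z)|}$$
for every $x$ and almost every $z$.

*Proof.* Choose $M\ge1$ with $\mathbb P(\sup_{r\le s}|Y_r|<M)\ge1/2$, and put $R=10M$. Condition on a path of $Y$ in this event.

Suppose $|x-z|\ge2M$. Keep only the paths on which $Z$ jumps exactly once in $[0,s]$. The time and size $(r,v)$ of that jump have density $e^{-s|\nu_1|}\nu_1(v)$. The endpoint $z$ corresponds to $v=z-x-Y_s$, so $|v|\ge1$ and $\nu_1(v)\ge c\rho(x-z)$. The path $x+X$ lies in $B(x,R)$ before the jump and in $B(z,R)$ after it. Hence
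$$k_s(x,z)\ge c\rho(x-z)\int_0^se^{-r\overline V(x)-(s-r)\overline V(z)}\,dr,$$
which implies the claim.

Suppose $|x-z|<2M$. Keep the paths on which $Z$ jumps exactly twice, the first jump having length in $[4M,5M]$. The second jump, determined by the endpoint $z$, then has length in $[M,8M]$. The whole path lies in $B(z,R)$. Hence $k_s(x,z)\ge ce^{-s\overline V(z)}$. ∎

The next estimate is known in closely related settings, including (A); see [KK, KL]. We include a short proof under our hypotheses.

**Lemma 8.** $\varphi\asymp\rho/V$. In particular, $\mu(B(z,M))\asymp\varphi^2(z)$ for each fixed $M$.

*Proof.* For the lower bound, use $\varphi(x)\ge e^{\lambda_0t}\int_{B(0,1)}k_t(x,z)\varphi(z)\,dz$, Lemma 7 and $\overline V\le CV$.

For the upper bound, (7) gives $\varphi\le C(\rho*\varphi)/V$. Since $V\to\infty$ and $\varphi$ is bounded, for each $\varepsilon>0$ we have $\varphi\le C_\varepsilon\rho+\varepsilon\rho*\varphi$. For small $\varepsilon$, iteration gives
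$$\varphi\le C_\varepsilon\sum_{n\ge0}\varepsilon^n\rho^{*(n+1)}\le C\rho .$$
Substituting this into $\varphi\le C(\rho*\varphi)/V$ finishes the proof. ∎

## 3. Proof of Theorem 4

The idea is to raise the bottom of the potential one unit at a time. At level $n$, the factor $e^{-tn}$ splits off exactly.

For integers $n\ge1$ put
$$W_n=(V-n)_+,\qquad w_n=(U-n)_+,\qquad E_n=\{V<n+1\}.$$
Then $V\vee n=n+W_n$, $w_n(x)=\inf_{B(x,1)}W_n$, and $0\le V\vee(n+1)-V\vee n\le\mathbf 1_{E_n}$.

Apply the inequality $e^{-A}-e^{-B}\le(B-A)e^{-A}$ to the Feynman–Kac functionals of $V\vee n$ and $V\vee(n+1)$, use the Markov property, and sum over $n$. Since $V\vee1=V$, for every $N\ge1$ we get, on nonnegative functions,
$$T^V_t\le e^{-tN}T_t^{W_N}+\sum_{n=1}^{N-1}e^{-tn}S_n,\qquad S_n=\int_0^tT_s^{W_n}\mathbf 1_{E_n}T_{t-s}^{W_n}\,ds. \tag{8}$$

Put $I_n(x,y)=\int_{\{U<n+1\}}\rho(x-z)\rho(z-y)\,dz$. We claim that the kernel of $S_n$ satisfies
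$$S_n(x,y)\le\frac{C\,I_n(x,y)}{(1+w_n(x))(1+w_n(y))}. \tag{9}$$
By Lemma 6, the part of $S_n$ with $s\le t/2$ has kernel at most
$$\frac C{1+w_n(y)}\int_0^{t/2}T_s^{W_n}(\mathbf 1_{E_n}\rho_y)(x)\,ds.$$
If $v\in E_n$, then $B(v,1)\subset\{U<n+1\}$. Therefore
$$\mathbf 1_{E_n}(v)\rho_y(v)\le C\int_{\{U<n+1\}}\rho_z(v)\rho(z-y)\,dz.$$
Now (6) bounds this part by the right side of (9). The part with $s\ge t/2$ is its adjoint, and the bound is symmetric in $x,y$. This proves (9).

Outside a single null set of pairs $(x,y)$, the kernel forms of (8) and (9) hold for all $N$ and $n$. Fix such a pair. By symmetry we may assume $U(x)\le U(y)$. Take $N=\lfloor U(x)\rfloor$ and put
$$G(\lambda)=\frac{e^{-t\lambda}}{(1+|U(x)-\lambda|)(1+|U(y)-\lambda|)}.$$
For $n<N$, the $n$-th summand in (8) is at most $CG(n)I_n(x,y)$.

By Lemma 6, the first term in (8) is at most $CG(N)\rho(x-y)$. Since $U(x)<N+1$, there is $x'\in B(x,1)$ with $V(x')<N+1$. Then $B(x',1)\subset\{U<N+1\}$, so $\rho(x-y)\le CI_N(x,y)$. Altogether,
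$$k_t(x,y)\le C\sum_{n=1}^NG(n)I_n(x,y)\le C\int_{\{U<N+1\}}\rho(x-z)\rho(z-y)\sum_{n>U(z)-1}G(n)\,dz .$$
The triangle inequality gives $G(n)\le e^{-t(n-\lambda)}(1+|n-\lambda|)^2G(\lambda)$. So the inner sum is at most $CG(U(z))$, which proves (3).

Under (O), both $U$ and $\overline V$ equal $V+O(1)$. The upper bound in (4) then follows from (3). The lower bound follows from Lemma 7 and $k_t(x,y)=\int k_{t/2}(x,z)k_{t/2}(y,z)\,dz$. ∎

## 4. Proof of Theorem 3

The kernel of $Q_t$ with respect to $\mu$ is $q_t(x,y)=e^{\lambda_0t}k_t(x,y)/(\varphi(x)\varphi(y))$. Put
$$\beta(x,z)=\pi(x,z)\mathbf 1_{\{U(z)\le U(x)+1\}}.$$
Since $U\ge1$, we have $U(x)\le U(z)(1+|U(x)-U(z)|)$. Together with $\varphi\asymp\rho/U$, this gives
$$\frac{\rho(x-z)}{(1+|U(x)-U(z)|)\,\varphi(x)}\le\frac{C\pi(x,z)}{\varphi(z)}.$$
Thus (3) yields
$$q_t(x,y)\le C\int\beta(x,z)\beta(y,z)D(z)\,dz. \tag{10}$$
The kernel $\beta$ satisfies
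$$\beta\le C,\qquad\int\beta(x,z)\,dz\le C,\qquad\int\beta(x,z)\,\mu(dx)\le C\varphi^2(z). \tag{11}$$
The first two bounds follow from (5). For the third, $\beta(x,z)\ne0$ implies $U(x)\ge U(z)/2$. So the integral is at most $C\rho(z)(\rho*\rho)(z)/U^2(z)\le C\varphi^2(z)$.

**Domination by atoms.** Let $\|h\|_1=1$. By (10) and (11),
$$|Q_th|\le\int a_z\,m(dz),\qquad \|a_z\|_\infty\le C_0D(z),\qquad\|a_z\|_1\le C_0e^{-tU(z)}. \tag{12}$$
Here $a_z=CD(z)\beta(\cdot,z)$, and $m(dz)=c\big(\int\beta(y,z)|h(y)|\,\mu(dy)\big)dz$ has mass at most $1$.

**Test functions.** Put $h_z=\mathbf 1_{B(z,1)}/\mu(B(z,1))$. The case $|x-z|<2M$ in the proof of Lemma 7, together with Lemma 8, gives
$$Q_th_z\ge c\,\varphi^{-2}(z)\exp\Big(-t\sup_{B(z,R+1)}V\Big)\quad\text{on }B(z,1). \tag{13}$$
Under (O), the right side is at least $c_0D(z)$ for some $c_0>0$.

*Proof of (a).* Split the integral in (12) according to whether $D(z)\le u/(2C_0)$. This gives $|Q_th|\le u/2+h^*$, where $h^*\ge0$ and $\|h^*\|_1\le C_0\Theta(u/(2C_0))$. On $\{|Q_th|>u\}$ we have $|Q_th|\le2h^*$. This proves the upper bound.

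Assume (O). If $D(z)>u/c_0$, then (13) gives
$$\mathcal U_t(u)\ge c_0D(z)\mu(B(z,1))\ge ce^{-tU(z)}.$$

For the last claim, put $C_*=\max(1/c_0,D(0))$ and suppose $D(z)>C_*u$ with $u\ge1$. Walk from $0$ to $z$ along the segment, in steps of length at most $1$. Let $z'$ be the first point visited with $D(z')>C_*u$; it is not the starting point. By (O) and Lemma 8, $D$ changes by a bounded factor at each step, so $D(z')\le Cu$. Hence
$$\mathcal T_t(u)\ge u\mu(B(z',1))\ge cD(z')\varphi^2(z')=ce^{-tU(z')}\ge ce^{-tU(z)}.$$

*Proof of (b).* By (11), $\int_E\beta(x,z)\,\mu(dx)\le C\min\{\mu(E),\mu(B(z,1))\}$ for every Borel set $E$. So $\beta(\cdot,z)$ is majorised by $C\mathbf 1_{B(z,1)}$ in the Hardy–Littlewood–Pólya order. Rearrangement-invariant norms over a non-atomic measure are monotone for this order [BS, Chapter 2, Theorem 4.6]. Thus
$$\|a_z\|_{\mathcal X}\le CD(z)\|\mathbf 1_{B(z,1)}\|_{\mathcal X}.$$
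Minkowski's inequality in (12) gives (b). Under (O), the reverse bound follows from (13).

*Proof of (c).* Define
$$Ah(z)=\varphi^{-2}(z)\int\beta(y,z)h(y)\,\mu(dy),\qquad A^*h(x)=\int\beta(x,z)h(z)\,dz.$$
These operators are adjoint with respect to $\mu$, and both are bounded on $L^\infty$ by (11). Hence both are bounded on every $L^p(\mu)$.

Let $h\ge0$ and $\|h\|_p=1$. By (10), $Q_th\le CA^*(e^{-tU}Ah)$. Hölder's inequality and (11) give $Ah\le C\varphi^{-2/p}$. Therefore
$$e^{-tU}Ah\le Ce^{-tU}\varphi^{2/q-2/p}(Ah)^{p/q}.$$
Taking $L^q$ norms proves (c). Under (O), the reverse bound follows from $\|h_z\|_p\asymp\varphi(z)^{2/p-2}$ and $\|Q_th_z\|_q\ge cD(z)\varphi(z)^{2/q}$. ∎

## 5. Proof of Theorem 1

Put $\ell=-\log f_1$ and $\varepsilon(r)=g(r)/\ell(r)$. By (S), for large $r\le r'$,
$$0\le g(r')-g(r)\le\varepsilon(r)\,(\ell(r')-\ell(r)). \tag{14}$$
Since $\ell(r+1)-\ell(r)\le C$, this shows that $g(r+1)-g(r)\to0$. It also gives, for large $r\le r'$,
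$$\log\frac{F_s(r')}{F_s(r)}\ge(2-s\varepsilon(r))(\ell(r')-\ell(r))\ge\ell(r')-\ell(r).$$
So $F_s$ is eventually strictly increasing and unbounded. Combining the last two displays, $0\le g(r_s(\Lambda u))-g(r_s(u))\le\varepsilon(r_s(u))\log\Lambda$ for $\Lambda\ge1$. Hence
$$\psi_s(\Lambda u)\sim\psi_s(u)\qquad\text{for every fixed }\Lambda>0. \tag{15}$$

Now normalise $V\ge1$ and take $s=bt$. Since $V(z)\asymp g(|z|)$, Lemma 8 gives
$$\mu(B(z,1))\,F_s(|z|)\asymp e^{-sg(|z|)}. \tag{16}$$

(a) We have $U(z)\ge bg(|z|)-C$, so $D(z)\le CF_s(|z|)$. For large $u$, the inequality $D(z)>u/C$ therefore forces $|z|\ge r_s(u/C')$. Theorem 3(a) and (15) give $\mathcal U_t(u)\le C/\psi_s(u)$.

If $\Phi(u)=O(u\psi_s(u))$, then (16) shows that $\mu(B(z,1))\Phi(F_s(|z|))$ is bounded. By convexity, the Luxemburg norms of $F_s(|z|)\mathbf 1_{B(z,1)}$ are bounded. Now apply Theorem 3(b).

(b) By (13), $Q_th_z\ge c_1F_s(|z|)$ on $B(z,1)$. Choose $|z|=r_s(2u/c_1)$. Then (16) and (15) give
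$$\mathcal T_t(u)\ge u\mu(B(z,1))\ge c/\psi_s(u).$$

If $Q_t(L^1)\subset L^\Phi$, then $Q_t:L^1\to L^\Phi$ is bounded by the closed graph theorem. Testing on $h_z$ gives a $\delta>0$ with $\mu(B(z,1))\Phi(\delta F_s(|z|))\le1$ for all $z$. By (16), $\Phi(\delta u)\le Cu\psi_s(u)$ for large $u$, and (15) finishes the proof. ∎

## 6. Proof of Theorem 2

Adding the same positive constant to $V$ and $g$ preserves the hypotheses. It changes $F_t$ by a bounded factor, so by (15) it changes $e^{t\lambda_0}/\psi_t(u)$ by a factor $1+o(1)$. We may therefore assume $V\ge1$.

We have $\rho(x)\asymp e^{-\kappa|x|}(1+|x|)^{-\gamma}$. Write $\hat x=x/|x|$. By §5, (O) holds, and $V(x+v)-V(x)\to0$ as $|x|\to\infty$, locally uniformly in $v$. Moreover, for each $\epsilon>0$ and all $x,z$,
$$e^{t(V(x)-V(z))}\le C_\epsilon\Big(1+\frac{\rho(z)}{\rho(x)}\Big)^{\epsilon}\le C_\epsilon'\,\rho(x-z)^{-\epsilon}. \tag{17}$$
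The first inequality is clear for $|x|\le|z|$. For $|x|>|z|$ it follows from (14) when $|z|$ is large, and from $g=o(\ell)$ when $|z|$ is bounded. The second inequality follows from (5).

**Step 1: two large jumps are negligible.** We show that
$$\Delta(M):=\sup_y\int_{\{|z|\ge M,\ |y-z|\ge M\}}\pi(y,z)\,dz\to0\qquad(M\to\infty). \tag{18}$$
This type of condition was used by Kaleta and Sztonyk [KSz].

By the symmetry $z\leftrightarrow y-z$, it suffices to consider $|z|\le|y-z|$. There $|y-z|\ge|y|/2$ and $|y-z|\ge|y|-\hat y\cdot z$, where $\hat0$ is any unit vector. So
$$\pi(y,z)\le Ce^{-\kappa(|z|-\hat y\cdot z)}(1+|z|)^{-\gamma}.$$
The right side is integrable, and its integral over $\{|z|\ge M\}$ does not depend on $\hat y$. For $\kappa>0$, integrability holds because the average of the exponential over $\{|z|=r\}$ is $O(r^{-(d-1)/2})$. This proves (18). The same integral shows that $\omega<\infty$, by [Sa, Theorem 25.17].

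**Step 2: a ratio limit.** We show that, as $|x|\to\infty$ and locally uniformly in $v$,
$$\frac{\varphi(x+v)}{\varphi(x)}=e^{-\kappa\hat x\cdot v}+o(1). \tag{19}$$
Put $J=\nu_1*\varphi$ and $J_M=\nu_1*(\varphi\mathbf 1_{B(0,M)})$. By the asymptotics of $\nu$, each $J_M$ satisfies (19) in place of $\varphi$. We have $J\ge c\rho$ for $|x|\ge2$, and Lemma 8 gives
$$0\le J-J_M\le \frac{C\rho}{\inf_{|z|\ge M}V(z)}.$$
Hence $J$ satisfies (19) too. It remains to prove $\varphi\sim J/V$.

Let $\sigma$ be the first jump time of $Z$, and let $\tau=1\wedge\inf\{s:|Y_s|\ge1\}$. Then $\tau>0$ almost surely, and $|Y_s|\le2$ for $s\le\tau$. The process $e^{-\int_0^s(V(x+X_r)-\lambda_0)dr}\varphi(x+X_s)$ is a bounded right-continuous martingale on $[0,1]$. Stop it at $\sigma\wedge\tau$ and integrate out the first jump of $Z$:
$$\varphi(x)=\mathbb E\big[e^{-\mathcal I_\tau}\varphi(x+Y_\tau)\big]+\mathbb E\int_0^\tau e^{-\mathcal I_s}J(x+Y_s)\,ds,$$
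where
$$\mathcal I_s=\int_0^s\big(V(x+Y_r)-\lambda_0+|\nu_1|\big)dr=s\,(V(x)+O(1))\qquad(s\le\tau).$$
The first term is at most $C\varphi(x)\mathbb Ee^{-\tau V(x)}=o(\varphi(x))$. In the second, substitute $s=s'/V(x)$ and note that $Y_{s'/V(x)}\to0$. By dominated convergence, this term is $(1+o(1))J(x)/V(x)$. This proves (19).

**Step 3: the local limit.** Put $A_M(\xi)=\mathbb E[e^{-\kappa\xi\cdot X_t};|X_t|<M]$. Then $A_M$ is continuous and $\sup_{M,\,|\xi|=1}A_M(\xi)=e^{t\omega}$. We claim that, for fixed $M$ and $|y|\to\infty$,
$$Q_t\mathbf 1_{B(y,M)}(y)=e^{t(\lambda_0-g(|y|))}\big(A_M(\hat y)+o(1)\big). \tag{20}$$
Indeed, the left side equals
$$e^{t(\lambda_0-V(y))}\,\mathbb E\Big[e^{\int_0^t(V(y)-V(y+X_s))ds}\,\frac{\varphi(y+X_t)}{\varphi(y)};\ |X_t|<M\Big].$$
The ratio is bounded and is described by (19). The exponential inside the expectation tends to $1$ almost surely. By Jensen's inequality and (17), it is at most $C\int_0^t\rho(X_s)^{-\epsilon}ds$. This majorant is integrable for small $\epsilon$, since Lemma 5 gives
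$$\mathbb E\rho(X_s)^{-\epsilon}\le C\int\mathbb E\rho(X_s-v)\,\rho(v)^{-\epsilon}\,dv\le C\int\rho^{1-\epsilon}<\infty.$$
Dominated convergence proves (20).

**Step 4: the upper bound.** Put $\Gamma(z,x)=\pi(z,x)+\rho(x-z)$. Then $\Gamma\le C$ and $\int\Gamma(z,x)\,dx\le C$. When $\beta(x,z)\neq0$ we have $V(z)\le CV(x)$. So Lemma 8 and (17) with $\epsilon=1$ give
$$D(z)\beta(x,z)\le CD(x)e^{t(V(x)-V(z))}\pi(z,x)\le CD(x)\Gamma(z,x).$$
By (10),
$$q_t(x,y)\le CD(x)\int\pi(y,z)\Gamma(z,x)\,dz\le C'F_t(|x|). \tag{21}$$

We now localise and dualise, as in [BK]. For $\|h\|_1=1$ and large $u$, (21) shows that $\{|Q_th|>u\}\subset\{|x|\ge r\}$ up to a null set, where $r=r_t(u/C')$. By symmetry of $Q_t$,
$$\mathcal U_t(u)\le\operatorname*{ess\,sup}_y\int_{|x|\ge r}q_t(x,y)\,\mu(dx).$$

Fix $M$ and let $r\ge2M$. The part of the integral with $|x-y|<2M$ vanishes unless $|y|\ge r-2M$. By (20), it is at most $(e^{t(\lambda_0+\omega)}+o(1))e^{-tg(r)}$, uniformly in $y$.

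By (21), the remaining part is at most
$$Ce^{-tg(r)}\iint_{\{|x|\ge r,\ |x-y|\ge2M\}}\pi(y,z)\Gamma(z,x)\,dx\,dz .$$
We split this double integral in two.

- The region $|x-z|\ge M$ contributes at most $C\big(\Delta(M)+\int_{|v|\ge M}\rho\big)$, by integrating first in $x$.
- In the region $|x-z|<M$ we have $|z|\ge M$ and $|z-y|\ge M$. It contributes at most $C\Delta(M)$.

By (15), $e^{tg(r)}\sim\psi_t(u)$. Letting $u\to\infty$ and then $M\to\infty$ gives
$$\limsup_{u\to\infty}\psi_t(u)\,\mathcal U_t(u)\le e^{t(\lambda_0+\omega)}.$$

**Step 5: the lower bound for $\mathcal U_t$.** Fix a unit vector $\xi$ and $M,\Lambda>1$, and put $y=r_t(\Lambda u)\xi$. By symmetry of $Q_t$ and (20),
$$\int_{B(y,M+1)}Q_th_y\,d\mu\ge\big(A_M(\xi)-o(1)\big)e^{t(\lambda_0-g(|y|))}.$$
By (16), the part of this integral where $Q_th_y\le u$ is at most
$$u\,\mu(B(y,M+1))\le C_M\Lambda^{-1}e^{-tg(|y|)}.$$
So (15) gives
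$$\liminf_{u\to\infty}\psi_t(u)\,\mathcal U_t(u)\ge e^{t\lambda_0}A_M(\xi)-C_M/\Lambda.$$
Let $\Lambda\to\infty$, and then take the supremum over $M$ and $\xi$.

**Step 6: the lower bound for $\mathcal T_t$ when $\kappa=0$.** Here $\omega=0$. Fix $\delta\in(0,1)$, choose $M$ with $\mathbb P(|X_t|<M)>1-\delta$, and fix $N>M$ and a unit vector $\xi$. The function
$$r\mapsto\frac{(1-\delta)e^{t(\lambda_0-g(r))}}{\mu(B(r\xi,N))}$$
is continuous and comparable to $F_t(r)$. For large $u$ it therefore equals $u$ at some $r=r(u)\to\infty$. By (15), $e^{tg(r)}\sim\psi_t(u)$.

Let $y=r\xi$ and $h=\mathbf 1_{B(y,N)}/\mu(B(y,N))$. By (20), $Q_th>u$ on $B(y,N-M)$ for large $u$. Hence
$$\mathcal T_t(u)\ge(1-\delta)e^{t(\lambda_0-g(r))}\frac{\mu(B(y,N-M))}{\mu(B(y,N))}.$$
By (19), the last ratio tends to $(1-M/N)^d$. Let $u\to\infty$, then $N\to\infty$, then $\delta\to0$. Together with $\mathcal T_t\le\mathcal U_t$ and Step 4, this finishes the proof. ∎

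## 7. Examples

Let $0<a<1$ and $m>0$. Assumption (A) is verified in [BK, §6] for the following operators.

- **Fractional:** $L=-(-\Delta)^a$. Here $\kappa=0$, $\gamma=d+2a$ and $\omega=0$.
- **Relativistic:** $L=m-(-\Delta+m^{1/a})^a$. Here $\kappa=m^{1/(2a)}$ and $\gamma=(d+1)/2+a$. Also $\omega=m$, because $\log\mathbb Ee^{\zeta\cdot X_1}=m-(\kappa^2-|\zeta|^2)^a$ for $|\zeta|\le\kappa$.

Theorem 1 settles all four examples of [BK], including the endpoints. In the table, $V=g(|x|)+O(1)$ and $c>0$, and the formulas for $g$ and $\Phi$ hold for large arguments.

| Operator | $g(r)$ | $\Phi(u)/u$ | $Q_t(L^1)\subset L^\Phi$ if and only if |
|---|---|---|---|
| fractional | $\log^\theta r$, $0<\theta<1$ | $e^{c\log^\theta u}$ | $c\le t(2d+4a)^{-\theta}$ |
| fractional | $(\log\log r)^\theta$, $\theta>0$ | $e^{c(\log\log u)^\theta}$ | $c<t$, or $c=t$ and $\theta\le1$ |
| relativistic | $r^\theta$, $0<\theta<1$ | $e^{c\log^\theta u}$ | $c\le t(2\kappa)^{-\theta}$ |
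| relativistic | $\log^\theta r$, $\theta>0$ | $e^{c(\log\log u)^\theta}$ | $c<t$, or $c=t$ and $\min(\theta,2\kappa)\le1$ |

To check the table, put $u=F_t(r)$. The criterion of Theorem 1 becomes $\log(\Phi(u)/u)\le tg(r)+O(1)$. In the four rows we have, respectively,
$$\begin{aligned}
\log u&=2\gamma\log r-tg(r)+2\log g(r), &\qquad \log\log u&=\log\log r+\log(2\gamma)+o(1),\\
\log u&=2\kappa r-tr^\theta+O(\log r), &\qquad \log\log u&=\log r+\log(2\kappa)+O(r^{-1/2}).
\end{aligned}$$
Each entry follows by substitution. In rows 2 and 4 with $\theta<1$, the upper bound of [BK] is not integrable and gives no Orlicz information.

In row 1, $g(r_t(u))=(\log u/(2\gamma))^\theta+O(\log^{2\theta-1}u)$, so Theorem 2 gives (2). In row 2 with $V=\log\log|x|+o(1)$, it gives
$$\sup_{\|h\|_1=1}\mu(|Q_th|>u)\sim\frac{\big((2d+4a)e^{\lambda_0}\big)^t}{u\log^tu}.$$
In this case $L\log^tL$ is the smallest Orlicz space containing $Q_t(L^1(\mu))$.

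Finally, Theorem 3 covers the critical case $H=(-\Delta)^a+\log(1+|x|)$, where (S) fails. There $\varphi(x)\asymp|x|^{-d-2a}/\log|x|$ at infinity. Hence, for $1\le p<q\le\infty$,
$$Q_t:L^p(\mu)\to L^q(\mu)\ \text{is bounded}\iff t>(2d+4a)\Big(\frac1p-\frac1q\Big).$$
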